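# All scaling limits of pruning processes on conditioned Galton–Watson trees and trees with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prune a large random tree by cutting its edges at a constant rate and its internal vertices at arbitrary rates. The tree is either uniform with given degrees, or a size-conditioned Galton–Watson tree whose offspring law may depend on the size. We prove that the pruning process converges if and only if an explicit sequence of finite measures on $[0,\infty)^2$ converges weakly, and we determine all possible limits. The criterion is the same for the leaf-sampling weak vague topology, the Gromov–Prokhorov topology and, when the unpruned trees converge in it, the Gromov–Hausdorff–Prokhorov topology. For rates equal to a power of the degree we obtain the full phase diagram, including the critical exponent.

## 1. Introduction

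Aldous and Pitman [AP98] pruned Galton–Watson trees at edges. Abraham, Delmas and He [ADH] pruned them at vertices, cutting a vertex with $d$ children at rate $d-1$. Continuum versions appear in [ADV, AD]. The best previous convergence results are the following.

* Löhr, Voisin and Winter [LVW] introduced bi-measure trees and the leaf-sampling weak vague (LWV) topology, and proved convergence of edge pruning towards stable trees.
* Berzunza Ojeda and Winter [BW, Theorem 1.4] proved LWV convergence for conditioned Galton–Watson trees with a fixed offspring law attracted to a stable law of index $\alpha\in(1,2]$. They treat three mechanisms: edge pruning, vertex pruning at rate $d-1$, and their sum.
* He and Winkel [HW] proved Gromov–Hausdorff convergence, without measures, for unconditioned forests converging to Lévy forests that satisfy Grey's condition. Their invariance principles cover edges, rate $d-1$, and constant rates at branch points.
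* Blanc-Renaudie [BR2] proved that unpruned trees with given degrees converge to inhomogeneous continuum random trees (ICRTs). Edge fragmentation of these trees is studied in [BHT], and one particular cutting measure on $\mathbf p$-trees and ICRTs in [BrW].

These results give sufficient conditions for particular mechanisms. Theorem 1 below contains the theorem of [BW] and goes further in three ways.

1. **Arbitrary rates.** It gives a necessary and sufficient condition for convergence and the complete list of limits. In general the limiting pruning measure is not a function of the limiting tree.
2. **More trees.** It covers prescribed degrees and triangular arrays of offspring laws. The limit may have both a Brownian part and vertices of infinite degree, and need not be compact.
3. **Topologies.** It shows that Gromov–Prokhorov (GP) convergence of the process already forces LWV convergence. It also gives Gromov–Hausdorff–Prokhorov (GHP) convergence of the process, which neither [BW] nor [HW] provides.

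We do not treat the unconditioned, possibly supercritical, forests of [HW].

In place of the coding paths of [BW] we use the Foata–Fuchs bijection [FF] with exponential clocks, an idea taken from [BR2].

## 2. Results

### 2.1 Pruning

A bi-measure tree $\mathcal X=(T,\mu,\nu)$ consists of a real tree $T$ with root $\rho$, a finite measure $\mu$, and a $\sigma$-finite measure $\nu$. The measure $\nu$ vanishes on the $\mu$-leaves and is finite on $[\rho,u]$ for $\mu$-a.e. $u$; see [LVW]. We write $\lambda$ for length measure, $|u|$ for the distance from $u$ to $\rho$, and $[\![u]\!]$ for the tree spanned by $\rho$ and a tuple $u$.

Let $Q_m(\mathcal X)$ be the image of $\mu^{\otimes m}$ under $u\mapsto([\![u]\!],u,\nu|_{[\![u]\!]})$. It is a finite measure on the Polish space of $m$-pointed rooted metric measure spaces. The LWV topology is that of weak convergence of every $Q_m$. It is separable and metrizable [LVW].

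Cuts fall according to a Poisson process of intensity $dt\otimes\nu$. Let $T(t)$ be the set of $u$ such that $[\rho,u]$ has received no cut by time $t$. We consider three processes:

* $\mathbf Y(t)=(T(t),\mu|_{T(t)},\nu|_{T(t)})$, in the LWV topology;
* $\mathbf Z(t)=(T(t),\mu|_{T(t)})$, in the rooted GP topology;
* for compact $T$, $\overline{\mathbf Z}(t)=(\overline{T(t)},\mu|_{T(t)})$, in the rooted GHP topology.

An empty tree is read as $\{\rho\}$ with zero measures. By [LVW], $\mathbf Y$ is càdlàg, and forgetting $\nu$ is continuous from LWV to GP. Convergence of processes means convergence in law for the Skorokhod $J_1$ topology on $[0,\infty)$.

### 2.2 The discrete models

Let $B_n\to\infty$ and $h_n:=B_n/n\to0$. The index $n$ may run through any infinite set of integers.

The tree $T_n$ has vertices $1,\dots,n$, edges of length $h_n$, and the uniform probability $\mu_n$ on its vertices. Vertex $i$ has $d_i$ children and a rate $w_i\ge0$, with $w_i=0$ if $d_i=0$. For a constant $c_n\ge0$ put
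$$\nu_n=c_n\lambda+\sum_iw_i\delta_i,\qquad \mathcal X_n=(T_n,\mu_n,\nu_n),\qquad x_i=\frac{d_i}{B_n},\qquad g_i=\frac{d_i(d_i-1)}{B_n^2}.$$

**Model DS (given degrees).** For each $n$ the pairs $(d_i,w_i)$ are deterministic, and $T_n$ is uniform among rooted trees with these numbers of children. We assume that, weakly,
$$G_n:=\sum_ig_i\delta_{x_i}\longrightarrow G=\sigma^2\delta_0+\sum_{i\in I}\theta_i^2\delta_{\theta_i},\qquad\text{where }\sigma>0\text{ or }\sum_{i\in I}\theta_i=\infty. \tag{1}$$
Here $\theta_1\ge\theta_2\ge\dots>0$ is a square-summable sequence, which may be empty, finite or infinite. Equivalently, the ranked $x_i$ converge to the $\theta_i$ (padded with zeros) and $\sum g_i\to\sigma^2+\sum\theta_i^2$. This is the hypothesis of [BR2] for GP convergence of $T_n$. Define
$$M_n=c_n\delta_{(0,0)}+\sum_i(x_i\wedge1)(w_i\wedge1)\,\delta_{(x_i,w_i)}. \tag{2}$$

**Model GW.** Let $(\xi_n,W_n)$ take values in $\mathbb Z_+\times[0,\infty)$, with $W_n=0$ when $\xi_n=0$. Each individual receives an independent copy of this pair as its number of children and its rate. The tree is conditioned to have $n$ vertices, and is labelled uniformly at random.

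Let $S_m$ be a sum of $m$ independent copies of $\xi_n-1$. We assume the local limit theorem
$$\sup_{k\in\mathbb Z}\big|B_n\mathbb P(S_{m_n}=k)-p_s(k/B_n)\big|\to0\qquad\text{whenever }m_n/n\to s\in(0,1]. \tag{3}$$
Here $p_s$ is the density of $X_s$, assumed bounded, continuous and positive. The process $X$ is a Lévy process of infinite variation without negative jumps, with Gaussian variance $\sigma^2$ and Lévy measure $\pi$. We let $\theta=(\theta_i)_{i\in I}$ be the ranked jumps of the bridge of $X$ from $0$ to $0$ on $[0,1]$. Define
$$M_n=c_n\delta_{(0,0)}+n\,\mathbb E\Big[\big(\tfrac{\xi_n}{B_n}\wedge1\big)(W_n\wedge1)\,\delta_{(\xi_n/B_n,\,W_n)}\Big]. \tag{4}$$

The *stable case* is the setting of [BW]: $\xi_n=\xi$ is critical, aperiodic and attracted to a stable law of index $\alpha\in(1,2]$, with norming sequence $B_n$. Then (3) is Gnedenko's local limit theorem.

### 2.3 The limits

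A *parameter set* consists of $c\ge0$, a measure $\Pi$ on $(0,\infty)$, and:

* in Model DS, numbers $\omega_i\ge0$ for $i\in I$. We put $\Gamma=\sum_i\delta_{(\theta_i,\omega_i)}$.
* in Model GW, a probability kernel $K$ from $(0,\infty)$ to $[0,\infty)$. We put $\Gamma=\pi(dx)K(x,dw)$. Given $\theta$, we draw independent marks $\omega_i\sim K(\theta_i,\cdot)$.

The parameter set is *admissible* if the measure
$$M=c\,\delta_{(0,0)}+\delta_0(dx)\,(w\wedge1)\Pi(dw)+(x\wedge1)(w\wedge1)\Gamma(dx,dw) \tag{5}$$
is finite. Put $\Phi(t)=ct+\int(1-e^{-tw})\Pi(dw)$.

Given $\theta$, the ICRT [AP00, CP] is built as follows. Take a Poisson process of intensity $\sigma^2\,dy\,dz$ on $\{0<z<y\}$. For each $i\in I$ take an independent Poisson process of rate $\theta_i$ on $\mathbb R_+$. Call its first point $b_i$, and add the pair $(y,b_i)$ for each of its later points $y$. List all the pairs as $(y_j,z_j)$ with $y_1<y_2<\cdots$. Start from $[0,y_1]$, rooted at $0$, and attach $(y_j,y_{j+1}]$ at $z_j$ for each $j\geq 1$. The completion is $T$.

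We use two known facts.

* **(F1)** [BR1, Theorem 3.1 and Proposition 3.2] Almost surely $k^{-1}\sum_{j\le k}\delta_{y_j}$ converges weakly to a probability $\mu$. This measure has full support, has no atoms, and is carried by the leaves.
* **(F2)** [AP00, Corollary 8] If $U_1,U_2,\dots$ are i.i.d. samples from $\mu$, the distance arrays of $(\rho,U_1,U_2,\dots)$ and $(\rho,y_1,y_2,\dots)$ have the same law.

Let $(s_l,v_l)_l$ be an independent Poisson process of intensity $ds\otimes\Pi$ on $\mathbb R_+\times(0,\infty)$. Lebesgue measure on $\mathbb R_+\subset T$ is the length measure $\lambda$. Define
$$\nu=c\lambda+\sum_lv_l\delta_{s_l}+\sum_{i\in I}\omega_i\delta_{b_i},\qquad\mathcal X=(T,\mu,\nu). \tag{6}$$

Admissibility gives $\sum(\theta_i\wedge1)(\omega_i\wedge1)<\infty$ a.s. In Model GW this follows, as do the conditions on $\theta$ in (1), because the increments of each half of the bridge have a law equivalent to that of $X$ on $[0,\frac12]$. Hence $\nu$ is finite on bounded intervals of $\mathbb R_+$. Together with Lemma 4 below, this shows that $\mathcal X$ is a bi-measure tree.

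### 2.4 Main theorem

**Theorem 1.** *In Model DS and in Model GW the following are equivalent.*

* **(a)** *The finite measures $M_n$ converge weakly on $[0,\infty)^2$.*
* **(b)** *The bi-measure trees $\mathcal X_n$ converge in law for the LWV topology.*
* **(c)** *The processes $\mathbf Y_n$ converge.*
* **(d)** *The processes $\mathbf Z_n$ converge.*

*Suppose moreover that $T$ is compact and $(T_n,\mu_n)\Rightarrow(T,\mu)$ in the GHP topology, as always holds in the stable case. Then these statements are also equivalent to:*

* **(e)** *The processes $\overline{\mathbf Z}_n$ converge.*

*When (a) holds, $\lim M_n$ has the form (5), and the limits in (b)–(e) are the tree (6) and its pruning processes. For every sequence of trees satisfying (1) or (3), every admissible parameter set arises from some choice of rates.*

**Corollary 2 (linear rates).** *Let $c_n=a$, and give a vertex with $d$ children the rate $b(d-1)_+/B_n$, where $a,b\geq0$. Then (a) holds in both models, and*
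$$\nu=(a+b\sigma^2)\lambda+b\sum_i\theta_i\delta_{b_i}.$$

In the stable case $T$ is the stable tree, and the $\theta_i$ are the local times of its branch points [A, W]. The theorem of [BW] is conclusion (c) in that case, for $(a,b)\in\{(1,0),(0,1),(1,1)\}$.

**Corollary 3 (power rates).** *In the stable case, suppose that $\mathbb P(\xi>k)$ is regularly varying of index $-\gamma<-1$. Let $c_n=0$, and give a vertex with $d$ children the rate $d^\beta/C_n$, where $\beta>0$. Define $\xi^*$ by $\mathbb P(\xi^*=k)=k\,\mathbb P(\xi=k)$. Then (a)–(e) hold in each of the following cases.*

1. *If $\beta\le\gamma-1$, define $C_n>0$ by $\mathbb E[(\xi^*)^\beta\wedge C_n]=h_nC_n$. Then $\nu=\lambda$.*
2. *If $\beta>\gamma-1$ and $\gamma<2$, take $C_n=B_n^\beta$. Then $\nu=\sum_i\theta_i^\beta\delta_{b_i}$.*
3. *If $\beta>\gamma-1$ and $\gamma\ge2$, choose $C_n$ with $\mathbb P((\xi^*)^\beta>C_n)\sim h_n$. Then $T$ is the Brownian tree and $\nu=\sum_lv_l\delta_{s_l}$, with $\Pi((w,\infty))=w^{-(\gamma-1)/\beta}$.*

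For example, if $\mathbb P(\xi>k)\sim Ak^{-\gamma}$, then at the critical exponent $\beta=\gamma-1$ we have $C_n\sim\frac{A\gamma}{\gamma-1}h_n^{-1}\log(1/h_n)$. In case 3 the pruning is driven by vertices whose degrees are too small to be visible in $T$.

The threshold $\alpha-1$ also occurs for decorated stable trees [SSS]. That work concerns a different question, the convergence of the metric defined by the vertex weights.

## 3. Sampling from the limit

For a sequence $u=(u_j)$ in $T$ and a branch point $b$, put
$$\operatorname{wid}_u(b)=\liminf_{k\to\infty}\frac{\text{degree of }b\text{ in }[\![u_1,\dots,u_k]\!]}{\lambda([\![u_1,\dots,u_k]\!])}.$$
The branch points of $T$ are the $z_j$. For $u=(y_j)$ the denominator is $y_k$. By the law of large numbers, this *width* is $\theta_i$ at $b_i$ and $0$ at all other branch points.

**Lemma 4.**

1. *If $U_1,U_2,\dots$ are i.i.d. samples from $\mu$ given $\mathcal X$, then $(\mathcal X,(U_j))$ and $(\mathcal X,(y_j))$ have the same law, up to isometry.*
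2. *Almost surely, distinct branch points of $T$ have distinct heights.*

*Proof.* (1) By (F1), both sequences are dense and their empirical measures converge to $\mu$. So in both cases $(T,\mu)$, together with the sequence, is recovered from the distance array. By (F2), $(T,\mu,(U_j))$ and $(T,\mu,(y_j))$ have the same law.

By the Hewitt–Savage law, $\operatorname{wid}_U(b)$ is a.s. a function of the isometry class of $(T,\rho,\mu,b)$. By the identity in law, $\operatorname{wid}_y(b)$ equals the same function.

Consequently, given $(T,\mu)$ and either sequence, $\nu$ is generated by a rule that involves only $(T,\mu)$. One takes $c\lambda$, adds Poisson atoms with intensity $\lambda\otimes\Pi$, and marks the branch points of positive width. In Model GW the marks are drawn from $K$. In Model DS, by symmetry of the construction, the marks of each width are assigned to the branch points of that width by a uniform bijection. This proves (1).

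(2) The coordinates of the Poisson points used to build $T$ are a.s. linearly independent over $\mathbb Q$. If $z\in(y_j,y_{j+1}]$, then $|z|=z-y_j+|z_j|$. Thus, for two glue points $z<z'$, the difference $|z'|-|z|$ is $z'$ plus an integer combination of coordinates smaller than $z'$. It cannot vanish. ∎

## 4. From finite samples to processes

Let $U_1,U_2,\dots$ be i.i.d. samples from a bi-measure tree of mass one, and put $T^k=[\![U_1,\dots,U_k]\!]$. The *nodes* of $T^k$ are the root, the samples, and the most recent common ancestors $U_j\wedge U_l$. They divide $T^k$ into open segments. The *record* $R_k$ consists of:

* the rooted combinatorial tree of nodes, with the labels $1,\dots,k$;
* the length of each segment and the $\nu$-mass of each node;
* the restriction of $\nu$ to each open segment, transported affinely to $(0,1)$.

Records converge if the combinatorial trees are eventually equal and all other entries converge, weakly in the case of measures. This defines a Polish space.

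**Proposition 5.** *Let $\mathcal X_n$ and $\mathcal X$ be random bi-measure trees of mass one, and suppose that $R_k^n\Rightarrow R_k$ for every $k$. Then $\mathbf Y_n\Rightarrow\mathbf Y$. If moreover the trees are compact, $(T_n,\mu_n)\Rightarrow(T,\mu)$ in GHP, and $\mu$ has full support, then $\overline{\mathbf Z}_n\Rightarrow\overline{\mathbf Z}$.*

*Proof.* **Coupling.** Fix $k$ and $t_0$. By Skorokhod representation, assume $R_k^n\to R_k$ a.s., and condition on the records. For large $n$ they define weakly convergent finite measures on a single space, the disjoint union of the nodes and of copies of $(0,1)$.

We can therefore couple the cuts on the spanned trees up to time $t_0$ as follows. With probability tending to one, they occur at the same times and on the same nodes or segments, and their relative positions converge in probability. On this event the same samples survive in both trees at every time $t\le t_0$.

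**LWV convergence.** Choose countably many functionals $F_l=Q_{m_l}(\cdot)(f_l)$, with $f_l$ continuous and $[0,1]$-valued, that generate the LWV topology on trees of mass at most one. They embed this space homeomorphically in $[0,1]^{\mathbb N}$. It suffices to prove that $(F_l(\mathbf Y_n))_{l\le r}\Rightarrow(F_l(\mathbf Y))_{l\le r}$ as $\mathbb R^r$-valued processes, for each $r$.

Among the first $k$ samples form $q=\lfloor k/m_l\rfloor$ disjoint blocks $u^1,\dots,u^q$ of size $m_l$. Put
$$F_l^k(t)=\frac1q\sum_{a=1}^qf_l([\![u^a]\!],u^a,\nu)\,\mathbf 1\{[\![u^a]\!]\subset T(t)\}.$$
Each value of $f_l$ here is a continuous function of $R_k$. The coupling therefore shows that $(F_l^k)_{l\le r}$ converges in law as $n\to\infty$.

Given the tree and all the cuts, the summands are i.i.d. with mean $F_l(\mathbf Y(t))$. Write $f_l=\int_0^1\mathbf 1\{f_l>s\}\,ds$. For each $s$, apply the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality to the first cut times of the blocks, replacing the time by $-1$ when $f_l\le s$. This gives
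$$\mathbb E\sup_{t\ge0}\big|F_l^k(t)-F_l(\mathbf Y(t))\big|\le Cq^{-1/2}$$
with a universal constant $C$. The same bound holds for every $n$. The approximation theorem [Bi, Theorem 3.2] now yields $\mathbf Y_n\Rightarrow\mathbf Y$.

**GHP convergence.** Let $\overline{\mathbf Z}^k(t)$ be the closure of $T^k\cap T(t)$, with the measure $\mu^k|_{T(t)}$, where $\mu^k=k^{-1}\sum_{j\le k}\delta_{U_j}$. The coupling gives $\overline{\mathbf Z}_n^k\Rightarrow\overline{\mathbf Z}^k$.

Fix $\varepsilon>0$. By GHP convergence and full support, there is $\delta>0$ with the following property, for $T$ and for $T_n$ with $n$ large: with probability at least $1-\varepsilon$, every open ball of radius $\varepsilon$ has mass at least $\delta$.

On this event, the Voronoi cells of a maximal $2\varepsilon$-separated set partition the tree into at most $1/\delta$ sets. Each has diameter at most $4\varepsilon$ and mass at least $\delta$. Except with probability at most $\delta^{-1}(1-\delta)^k$, every cell contains one of the first $k$ samples. Every point is then within $4\varepsilon$ of its projection on $T^k$.

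The projection of a point is one of its ancestors, so it lies in $T(t)$ whenever the point does. Hence
$$\sup_td_{\rm GHP}\big(\overline{\mathbf Z}(t),\overline{\mathbf Z}^k(t)\big)\le8\varepsilon+\sum_{\text{cells }A}\ \sup_t\big|(\mu-\mu^k)(A\cap T(t))\big|.$$
By DKW, the sum has expectation at most $C\delta^{-1}k^{-1/2}$.

The approximation is thus uniform in time, and uniform in large $n$. In particular $\overline{\mathbf Z}$ is càdlàg, being a uniform limit in probability of step processes. A second application of [Bi, Theorem 3.2] completes the proof. ∎

## 5. Convergence of the records

**Proposition 6.** *In either model, suppose that $M_n\to M$ weakly. Then $M$ has the form (5), and $R_k^n\Rightarrow R_k$ for every $k$, where $R_k$ is the record of the tree (6).*

We write $\|\cdot\|$ for the total mass of a measure.

### 5.1 Proof in Model DS

**Step 1: large and small vertices.** Label the vertices by decreasing degree. For $i\in I$ we have $x_i\to\theta_i>0$, so tightness of $(M_n)$ shows that $w_i$ stays bounded. Pass to a subsequence along which $w_i\to\omega_i$ for every $i\in I$.

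For each $\varepsilon>0$, only boundedly many vertices have $x_i>\varepsilon$. Therefore
$$M|_{\{x>0\}}=\sum_{i\in I}(\theta_i\wedge1)(\omega_i\wedge1)\delta_{(\theta_i,\omega_i)}.$$
The restriction of $M$ to $\{x=0\}$ defines $c$ and $\Pi$, and this gives (5). The measures $G$ and $M$ determine the $\omega_i$ up to permutations among equal $\theta_i$. The law of (6) thus does not depend on the subsequence, and it suffices to work along this one.

Call $i$ *large* if $i\in I$ and $i\le r_n$, and *small* otherwise. Let $r_n\to\infty$ so slowly that the contributions of the large vertices to $G_n$ and $M_n$ converge to $G|_{\{x>0\}}$ and $M|_{\{x>0\}}$. A superscript $\circ$ indicates that the contribution of the large vertices has been removed. Then
$$G_n^\circ\to\sigma^2\delta_0,\qquad M_n^\circ\to M|_{\{x=0\}},\qquad\varepsilon_n:=\max_{i\text{ small}}x_i\to0. \tag{7}$$

**Step 2: coding by a word.** Fix an ordering $u_1,\dots,u_n$ of the vertices. In a tree with the given degrees, put $\mathsf t_0=\{\rho\}$ and $\mathsf t_j=[\![u_1,\dots,u_j]\!]$. Let block $j$ list the vertices on the path from $\mathsf t_{j-1}$ to $u_j$, including the starting point and excluding $u_j$. The block is empty if $u_j\in\mathsf t_{j-1}$. Concatenating the blocks gives a word in which each $i$ occurs $d_i$ times.

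The word determines the tree. Its first letter is the root. A nonempty block $j$ ends just before the next letter that lies in $\mathsf t_{j-1}\cup\{u_j\}$ or repeats a letter of the block, or else at the end of the word. By Cayley's formula, trees and words are both counted by $(n-1)!/\prod d_i!$. So the coding is a bijection.

The samples $U_1,\dots,U_k$ are distinct with probability tending to one. On that event, use an ordering that starts with them. The resulting word is uniform and independent of the samples.

Generate this word by giving each of the $d_i$ copies of each letter $i$ an independent exponential clock of mean $B_n$, and sorting the clocks. Let $E_{i,1}<E_{i,2}<\cdots$ be the clocks of $i$, with $E_{i,a}=\infty$ for $a>d_i$. Union bounds give
$$\mathbb P(E_{i,1}\le L)\le Lx_i,\qquad\mathbb P(E_{i,2}\le L)\le L^2g_i\le L^2x_i^2,\qquad\mathbb P(E_{i,3}\le L)\le L^3x_ig_i. \tag{8}$$
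Define
$$\mathcal C_n=\sum_i\sum_{a=2}^{d_i}\delta_{(E_{i,a},E_{i,1})},\qquad\tilde\nu_n=c_n\,\mathrm{Leb}+\sum_iw_i\delta_{E_{i,1}}.$$

**Step 3: the small vertices.** Let $f,\varphi\ge0$ be continuous, with supports in $[0,L]$ and $[0,L]^2$. For small $i$ put
$$a_i=1-e^{-w_if(E_{i,1})},\qquad a_i'=1-\exp\Big(-\sum_{a\ge2}\varphi(E_{i,a},E_{i,1})\Big).$$
All sums and products over $i$ in this step are over small vertices.

The variable $E_{i,1}$ is exponential with rate $x_i$. Once $\varepsilon_n\le1$, (7) gives
$$c_n\int f+\sum_i\mathbb Ea_i=\int_0^Lds\int M_n^\circ(dx,dw)\,e^{-xs}\,\frac{1-e^{-wf(s)}}{w\wedge1}\longrightarrow\int\Phi(f(s))\,ds.$$
The fraction is read as $f(s)$ at $w=0$, which makes the integrand bounded and continuous.

For $d_i\geq2$, the pair $(E_{i,2},E_{i,1})$ has density $g_ie^{-z/B_n}e^{-(d_i-1)y/B_n}$ on $\{z<y\}$. On $[0,L]^2$ this is $g_i(1+O(\varepsilon_n))$. Using the last bound in (8), we get
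$$\sum_i\mathbb Ea_i'\longrightarrow\sigma^2\iint_{z<y}(1-e^{-\varphi(y,z)})\,dy\,dz.$$

Finally, (8) gives
$$\mathbb E\sum_i(w_i\wedge1)\mathbf 1\{E_{i,2}\le L\}\le L^2\varepsilon_n\|M_n\|\to0, \tag{9}$$
and hence $\sum_i\mathbb E[a_ia_i']\to0$.

By independence,
$$\mathbb Ee^{-\tilde\nu_n^\circ(f)-\mathcal C_n^\circ(\varphi)}=e^{-c_n\int f}\prod_i\mathbb E[(1-a_i)(1-a_i')].$$
Every factor in the product is $1-O(\varepsilon_n)$. So this expression converges to
$$\exp\Big(-\int\Phi(f(s))\,ds-\sigma^2\iint_{z<y}(1-e^{-\varphi})\,dy\,dz\Big).$$
Thus $\tilde\nu_n^\circ$ and $\mathcal C_n^\circ$ converge jointly in law, for the vague topology, to $c\,\mathrm{Leb}+\sum v_l\delta_{s_l}$ and an independent Poisson process of intensity $\sigma^2$ on $\{z<y\}$.

**Step 4: the large vertices.** For fixed $i\in I$, the clocks of $i$ converge to a Poisson process of rate $\theta_i$. They are independent of all other clocks.

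Consider the large vertices with $i>r$. By (8), the probability that one of them has two clocks in $[0,L]$ is at most $L^2\sum g_i$. Their contribution to $\tilde\nu_n[0,L]$, truncated at $1$, has mean at most $(1\vee L)\sum(x_i\wedge1)(w_i\wedge1)$. Both sums run over these vertices. By Step 1, both vanish as $n\to\infty$ and then $r\to\infty$.

List the atoms of $\mathcal C_n$ as $(\tilde y_j,\tilde z_j)$, by increasing first coordinate. Let $\iota_j$ be the vertex that produces the $j$th atom. Then
$$\Big(\tilde\nu_n,\ (\tilde y_j,\tilde z_j,w_{\iota_j})_{j\le k},\ (\mathbf 1_{\iota_j=\iota_l})_{j,l\le k}\Big)\Rightarrow\Big(\nu,\ (y_j,z_j,\nu\{z_j\})_{j\le k},\ (\mathbf 1_{z_j=z_l})_{j,l\le k}\Big). \tag{10}$$
It remains only to justify the rates and indicators attached to small $\iota_j$. By (9), such a vertex has rate tending to $0$ in probability. By (8), with high probability it produces only one atom in $[0,L]^2$. Correspondingly, a glue point coming from the planar Poisson process a.s. occurs once and is not an atom of $\nu$. This proves (10).

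**Step 5: back to the tree.** Let $N_n(s)$ be the number of clocks in $[0,s]$. It is binomial, with mean asymptotic to $s/h_n$. So $\phi_n(s):=h_n(N_n(s)-1)$ converges to $s$ locally uniformly, in probability.

The samples themselves are negligible, since
$$\mathbb P(E_{U_j,1}\le L)\le L/B_n\to0,\qquad\mathbb E[w_{U_j}\wedge1]\le h_n\|M_n\|\to0.$$
The second bound uses $x_i\wedge1\ge1/B_n$ whenever $w_i>0$.

With high probability, then, none of $U_1,\dots,U_k$ has a clock in $[0,\tilde y_k]$. On this event the first $k$ blocks end just before the first $k$ repeated letters. Hence the spanned tree is obtained from $[0,\phi_n(\tilde y_k)]$ by the construction of §2.3, with cut points $\phi_n(\tilde y_j)$ and glue points $\phi_n(\tilde z_j)$. The sample $U_j$ lies at $\phi_n(\tilde y_j)$.

Apart from the negligible atoms at the samples, the pruning measure on the spanned tree is the restriction of
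$$c_n\mathrm{Leb}+\sum_iw_i\delta_{\phi_n(E_{i,1})}.$$
Since $\phi_n$ tends to the identity, (10) remains true for these points and this measure. By Skorokhod representation, assume that the convergence is almost sure.

In the limit, the nodes are $0,y_1,\dots,y_k$ and the distinct values among $z_1,\dots,z_{k-1}$. These points are a.s. all different. Their order and the coincidences among the $z_j$ determine the combinatorial tree, and the gaps between them are the segments. So the combinatorial trees are eventually equal, and the lengths converge.

The masses of the glue points converge by (10). The masses of the other nodes tend to zero, because $\nu$ has no atom at $0$ or at any $y_j$. After the atoms at the nodes are removed, the measures converge vaguely to a measure that charges no node. Their restrictions to the segments therefore converge weakly.

So $R_k^n$ converges in law to the record of $(\mathcal X,y_1,\dots,y_k)$. By Lemma 4, this has the law of $R_k$. ∎

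### 5.2 Proof in Model GW

A labelled rooted tree with degrees $(d_i)$ has $\prod d_i!$ planar orderings. By Cayley's formula, the pairs $(d_i,w_i)_{i\le n}$ are therefore i.i.d. copies of $(\xi_n,W_n)$ conditioned on $S_n=\sum(d_i-1)=-1$. Given these pairs, the tree is uniform.

Let $\hat G_n$ and $\hat M_n$ be the random measures that (1) and (2) associate with these pairs. We will show that
$$(\hat G_n,\hat M_n)\Rightarrow\Big(\sigma^2\delta_0+\sum_i\theta_i^2\delta_{\theta_i},\ \ M|_{\{x=0\}}+\sum_i(\theta_i\wedge1)(\omega_i\wedge1)\delta_{(\theta_i,\omega_i)}\Big). \tag{11}$$
For given $n$, these two measures determine the pairs up to order. So (11), Skorokhod representation and §5.1 together prove the proposition.

The bounded sequence $c_n$ adds the same atom to $M_n$ and $\hat M_n$. Passing to subsequences along which it converges, we may take $c_n=0$ in proving (11).

**The form of $M$.** By (3), $S_n/B_n\Rightarrow X_1$. Put $x=\xi_n/B_n$ and $\eta=x-1/B_n$, and let $\varepsilon\in(0,1)$ not be an atom of $\pi$. The classical criterion for triangular arrays [K, Chapter 15] gives
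$$\begin{gathered}n\mathbb P(x\in\cdot)\to\pi\ \text{ weakly on }(\varepsilon,\infty),\qquad n\mathbb E[\eta;x\le\varepsilon]\text{ converges},\\ n\mathbb E[x\eta;x\le\varepsilon]\to\sigma^2+\int_0^\varepsilon u^2\pi(du).\end{gathered} \tag{12}$$
For the last statement we used $x\eta=\eta^2+\eta/B_n$.

Restrict $n\mathbb P((x,W_n)\in\cdot)$ to $\{x>\varepsilon\}$. These measures are bounded and tight, by (12) and the tightness of $(M_n)$. Any limit point is determined on $\{w>0\}$ by $M$, and then on $\{w=0\}$ by its first marginal $\pi$. So they converge to $\pi(dx)K(x,dw)$, for a kernel $K$ that does not depend on $\varepsilon$. This proves (5).

**Without conditioning.** Fix $s\in(0,1)$ and put $m=\lfloor sn\rfloor$. Let $\hat G_n^s$ and $\hat M_n^s$ be the contributions of the first $m$ pairs. Mark the jumps $\Delta_u$ of $X$ independently by $\omega_u\sim K(\Delta_u,\cdot)$. We claim that for i.i.d. pairs, $(S_m/B_n,\hat G_n^s,\hat M_n^s)$ converges in law to
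$$\Big(X_s,\ \ s\sigma^2\delta_0+\sum_{u\le s}\Delta_u^2\delta_{\Delta_u},\ \ sM|_{\{x=0\}}+\sum_{u\le s}(\Delta_u\wedge1)(\omega_u\wedge1)\delta_{(\Delta_u,\omega_u)}\Big). \tag{13}$$

The points $(x_i,w_i)$ with $x_i>\varepsilon$ converge to a Poisson process of intensity $s\pi(dx)K(x,dw)$ on $\{x>\varepsilon\}$. Given them, the other terms are i.i.d., each is negligible, and their number is $m-O_{\mathbb P}(1)$. Their contribution to $S_m/B_n$ is therefore asymptotically independent of those points. By (12), it converges to $X_s$ minus the jumps larger than $\varepsilon$.

Now integrate $\hat G_n^s$ and $\hat M_n^s$ against bounded continuous functions. The terms with $x_i\le\varepsilon$ contribute variance $O(\varepsilon)$, because each weight is at most $\varepsilon$ and the expected total weight is bounded. As $n\to\infty$ and then $\varepsilon\to0$, their means tend to the integrals against $s\sigma^2\delta_0$ and $sM|_{\{x=0\}}$. This proves the claim.

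**With conditioning.** Given $S_n=-1$, the law of the first $m$ pairs has a density with respect to the i.i.d. law. By (3), this density is
$$\frac{p_{1-s}(-(1+S_m)/B_n)}{p_1(0)}+o(1),$$
with a uniform error. The bridge on $[0,s]$ has density $p_{1-s}(-X_s)/p_1(0)$ with respect to $X$. So under the conditioning, the convergence to (13) holds with the bridge in place of $X$.

For $s>1/2$, exchangeability shows that the law of the last $n-m$ pairs has a density bounded independently of $s$, for large $n$. Under the i.i.d. law, their total contribution to $\|\hat G_n\|+\|\hat M_n\|$, truncated at $1$, has mean $O(1-s+1/n)$. Letting $s\uparrow1$ gives (11). ∎

### 5.3 Sufficiency

Propositions 5 and 6 show that (a) implies (c), and also (e) under the additional hypothesis. Statement (c) implies (b) by evaluation at time zero. Each of (c) and (e) implies (d) by continuous mapping.

In the stable case, $(T_n,\mu_n)$ converges in GHP to a compact tree whose measure has full support [A, D]. By uniqueness of GP limits and (F1), that tree has the law of $(T,\mu)$. So the additional hypothesis holds.

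## 6. Necessity

Assume (b) or (d). We show that $(M_n)$ is relatively compact and has only one limit point.

### 6.1 Relative compactness

We first note that
$$t_n\,\nu_n([\rho,U_1])\to0\ \text{ in probability, whenever }t_n\to0. \tag{14}$$
Under (b), this holds because $\nu_n([\rho,U_1])$ converges in law. Under (d), $J_1$ convergence and right-continuity at time zero show that the mass of $\mathbf Z_n(t_n)$ tends to $1$ in probability. The mean of this mass is $\mathbb E e^{-t_n\nu_n([\rho,U_1])}$, which gives (14).

Whatever the rates, $M_n(x>R)$ is at most $\#\{i:x_i>R\}$ in Model DS, and at most $n\mathbb P(\xi_n>RB_n)$ in Model GW. So tightness in the first coordinate is automatic.

Let $m_n(t)$ be the total mass that $M_n$ would have if all rates, including $c_n$, were multiplied by $t$. For $0<t\le1$,
$$m_n(t)\ge t\|M_n\|\qquad\text{and}\qquad m_n(t)\ge M_n(w\ge1/t).$$
It therefore suffices to prove that $\lim_{t\downarrow0}\limsup_nm_n(t)=0$.

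If this fails, then $m_n(t_n)\ge\delta>0$ along a subsequence, with $t_n\to0$. Put $\kappa_n=\delta/m_n(t_n)\le1$, and define new rates
$$c_n'=\kappa_nt_nc_n,\qquad w_i'=\kappa_n\,((t_nw_i)\wedge1).$$
The corresponding measures $M_n'$ have mass $\delta$ and are supported on $\{w\le1\}$. A further subsequence converges to some $M'\ne0$.

By Proposition 6, $\nu_n'([\rho,U_1])\Rightarrow\nu'([0,y_1])$. This limit is positive with positive probability. Indeed, either the parameters $(c',\Pi')$ are not both zero, or with positive probability some $b_i$ has a positive mark and lies in $[0,y_1]$. But $\nu_n'\le t_n\nu_n$, which contradicts (14).

### 6.2 Uniqueness of the limit point

By sufficiency, all limit points of $(M_n)$ give the same law of $\mathcal X$ under (b), and the same law of $\mathbf Z$ under (d). The next lemma therefore completes the proof of the equivalences.

**Lemma 7.** *Fix $G$ in Model DS, or the law of $X$ in Model GW. Then $M$ is determined by the law of $\mathcal X$, and also by the law of $\mathbf Z$.*

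*Proof.* Let $\mathbf D$ be the distance array of $(\rho,U_1,U_2,\dots)$. Its law does not depend on $M$. We first show that either law in the statement determines
$$\mathbb E\big[e^{-t\nu([\rho,U_1])}\mid\mathbf D\big],\qquad t>0. \tag{15}$$
For the law of $\mathcal X$ this is immediate.

For $\mathbf Z$ the difficulty is that $\mathbf Z(t)$ is only an isometry class, with no given embedding in $\mathbf Z(0)$. We locate it by the heights of its branch points. Let $H_t$ be the set of atoms of the image of $(\mu|_{T(t)})^{\otimes2}$ under $(u,v)\mapsto|u\wedge v|$. This set is a function of $\mathbf Z(t)$. We claim that almost surely
$$U_1\in T(t)\iff\sup\big\{|U_1\wedge U_j|:\ j\ge2,\ |U_1\wedge U_j|\in H_t\big\}=|U_1|. \tag{16}$$
By (F1), for $\mu^{\otimes2}$-a.e. pair $(u,v)$ the point $u\wedge v$ is one of the countably many branch points. So the image measure above is purely atomic.

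Suppose that $U_1\in T(t)$. Then a.s. $U_1$ lies in the support of $\mu|_{T(t)}$, so there are samples $U_j\in T(t)$, $j\geq2$, arbitrarily close to it. For these, a.s. $|U_1\wedge U_j|\in H_t$. This gives the right side of (16).

Conversely, if $|U_1\wedge U_j|\in H_t$, then $T(t)$ contains a branch point of that height. By Lemma 4(2), this point is $U_1\wedge U_j$. So the right side of (16) implies that $[\rho,U_1)$ has no cut by time $t$. Almost surely $U_1$ itself is not a cut point, and (16) follows.

The conditional law of $\mathbf D$, given the tree and all the cuts, depends only on $\mathbf Z(0)$. Thus the law of $\mathbf Z$ determines the law of $(\mathbf D,\mathbf Z(t))$. By (16), it determines $\mathbb P(U_1\in T(t)\mid\mathbf D)$, which is (15).

By Lemma 4(1) we may now replace $(U_j)$ by $(y_j)$. Put $\zeta_t=e^{-t\nu([0,y_1])}$. The sequence $\theta$, the length $y_1$ and the width of $z_1$ are functions of $\mathbf D$. So the expectations on the left below are determined. For each value $a$ occurring in $\theta$,
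$$\lim_{\varepsilon\downarrow0}\frac{2}{a^2\varepsilon^2}\,\mathbb E\big[\zeta_t;\ y_1\le\varepsilon,\ \operatorname{wid}_y(z_1)=a\ \big|\ \theta\big]=\sum_{i:\,\theta_i=a}\mathbb E[e^{-t\omega_i}\mid\theta]. \tag{17}$$
To see this, fix one of the finitely many $i$ with $\theta_i=a$. Its Poisson process has at least two points in $[0,\varepsilon]$ with probability asymptotic to $a^2\varepsilon^2/2$. The other ingredients of (6) are independent of this process. With probability tending to one they create no $y_j$ in $[0,\varepsilon]$, and their contribution to $\nu([0,\varepsilon])$ tends to zero. This proves (17).

In Model DS, (17) and uniqueness of Laplace transforms determine the multiset of marks of each width. In Model GW, they determine $K(\theta_i,\cdot)$ for all $i$, almost surely. This determines $K(x,\cdot)$ for $\pi$-a.e. $x$, since the bridge and $X$ have equivalent laws on $[0,\frac12]$. In both models $\Gamma$ is determined.

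Finally,
$$\mathbb E\zeta_t=\mathbb E\Big[e^{-\Phi(t)y_1}\exp\Big(-t\sum_i\omega_i\mathbf 1\{b_i\le y_1\}\Big)\Big].$$
Once $\Gamma$ is known, the right side is a known, strictly decreasing function of $\Phi(t)$. So $\Phi$ is determined, and hence so are $c$ and $\Pi$. ∎

## 7. Every admissible limit occurs

By a diagonal argument, the set of attainable measures $M$ is closed under weak limits. We may therefore assume that $\Pi=\sum_{l\le r}q_l\delta_{a_l}$ has finite support. Take $c_n=c$.

**Model DS.** We may also assume that only finitely many $\omega_i$ are nonzero. Give these rates to the corresponding vertices.

For each $\delta>0$,
$$\sum_{i:\,x_i\le\delta}x_i\ge(n-1)/B_n-O_\delta(1)\to\infty.$$
So, for $\delta_n\to0$ slowly enough, there are disjoint sets $A_1,\dots,A_r$ of vertices with $0<x_i\le\delta_n$ such that $\sum_{i\in A_l}x_i\to q_l$. Give rate $a_l$ to the vertices of $A_l$, and rate $0$ to all remaining vertices. Then $M_n\to M$.

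**Model GW.** By truncating and averaging $K$ over intervals, we may assume two things. First, $K(x,\cdot)=\delta_0$ for $x\le\varepsilon$, where $\varepsilon<1$. Second, $K$ is a step function of $x$ with finitely many steps, and neither $\varepsilon$ nor any step point is an atom of $\pi$.

If $\xi_n>\varepsilon B_n$, draw $W_n$ from $K(\xi_n/B_n,\cdot)$. By (12), this produces the last term of (5).

If $1\le\xi_n\le\varepsilon B_n$, draw $W_n$ from $h_n\Pi+(1-h_n\|\Pi\|)\delta_0$. This contributes
$$\mathbb E[\xi_n\delta_{\xi_n/B_n};\ \xi_n\le\varepsilon B_n]\otimes(w\wedge1)\Pi(dw)$$
to $M_n$. By (12), $\mathbb E[\xi_n;\xi_n\le\delta B_n]\to1$ for every $\delta>0$. So the first factor tends to $\delta_0$, and $M_n\to M$.

This completes the proof of Theorem 1. ∎

## 8. Proofs of the corollaries

*Proof of Corollary 2.* On $\{x>\varepsilon\}$, convergence of $M_n$ follows from (1) or (12), with limiting marks $bx$. For small $\varepsilon$, the vertices with $x_i\le\varepsilon$ contribute a measure supported on $[0,\varepsilon]\times[0,b\varepsilon]$. Its mass is $bG_n([0,\varepsilon])$ in Model DS, and $bn\mathbb E[x\eta;x\le\varepsilon]$ in Model GW. Both tend to $b\sigma^2$ as $n\to\infty$ and then $\varepsilon\to0$. ∎

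*Proof of Corollary 3.* Put $V=(\xi^*)^\beta$. Then $M_n=(1\wedge x^{-1})M_n^*$, where
$$M_n^*=h_n^{-1}\,\mathbb E\big[((V/C_n)\wedge1)\,\delta_{(\xi^*/B_n,\,V/C_n)}\big].$$
Karamata's theorem gives $\mathbb P(\xi^*>k)\sim\frac{\gamma}{\gamma-1}k\,\mathbb P(\xi>k)$. So the tail of $V$ is regularly varying of index $-\kappa$, where $\kappa=(\gamma-1)/\beta$. By (12), for each $\delta>0$,
$$h_n^{-1}\mathbb P(\xi^*>\delta B_n)\ \text{ is bounded, and tends to }0\text{ if }\gamma\ge2. \tag{18}$$

*Case 1.* Here $\kappa\ge1$. So $\ell(y)=\mathbb E[V\wedge y]$ is slowly varying, and $y\,\mathbb P(V>y)=o(\ell(y))$. The choice of $C_n$ gives $C_n\to\infty$ and $\|M_n^*\|=1$. Moreover,
$$M_n^*(w>\varepsilon)\le\frac{C_n\mathbb P(V>\varepsilon C_n)}{\ell(C_n)}\to0.$$
By (18), $M_n^*(x>\delta,\ w\le\varepsilon)=O_\delta(\varepsilon)$. Hence $M_n^*$, and therefore $M_n$, converges to $\delta_{(0,0)}$.

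*Case 2.* The rate is exactly $x^\beta$, so (12) gives convergence on $\{x>\delta\}$. For $\delta<1$, Karamata's theorem gives
$$M_n(x\le\delta)=nB_n^{-1-\beta}\,\mathbb E[\xi^{1+\beta};\ \xi\le\delta B_n]\to\text{const}\cdot\delta^{1+\beta-\gamma}.$$
This vanishes as $\delta\to0$. So $c=0$, $\Pi=0$ and $K(x,\cdot)=\delta_{x^\beta}$.

*Case 3.* Here $\kappa<1$. By regular variation and Karamata's theorem,
$$h_n^{-1}\mathbb P(V>wC_n)\to w^{-\kappa},\qquad M_n^*(w\le\varepsilon)\to\frac{\kappa}{1-\kappa}\,\varepsilon^{1-\kappa}\quad(\varepsilon<1).$$
By (18), $M_n^*(x>\delta)\to0$. So $M_n\to\delta_0(dx)\,(w\wedge1)\Pi(dw)$, with the stated $\Pi$.

In each case Theorem 1 applies. ∎
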